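\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Interval groups of type $D_n$:\\ a short proof of their presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baumeister, Neaime and Rees proved that the interval group of a quasi-Coxeter element of type $D_n$ is presented by its Carter diagram and at most one twisted cycle commutator relator. We give a short elementary proof of this theorem. We show that the two cycles of the quasi-Coxeter element induce two automorphisms of the presented group, and that these automorphisms reduce all the relations of the interval group to one identity in the ordinary braid group. The proof needs no computer calculation, and uses neither the transitivity of the Hurwitz action nor Bessis' theorem on dual braid monoids.
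\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

An element $w$ of a group with a fixed generating set has an interval $[1,w]$ of divisors. The interval group $G([1,w])$ is obtained by keeping only those products that can be seen inside this interval. Its defining presentation is very large, and the first task in studying it is to find a small one.

In the dual approach to a finite Coxeter group $W$, the generating set consists of all reflections. Bessis \cite{Bessis} proved that the interval group of a Coxeter element is the Artin group of $W$. For the symmetric group, this goes back to the band generators of Birman--Ko--Lee \cite{BKL}, and to Brady \cite{Brady} and Bessis--Digne--Michel \cite{BDM}.

Quasi-Coxeter elements \cite{BGRW} generalise Coxeter elements. In type $D_n$ they form $\lfloor n/2\rfloor$ conjugacy classes, which are described by diagrams due to Carter \cite{Carter}. Their interval groups were determined by Baumeister, Neaime and Rees \cite[Theorem~A]{BNR}. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows; the terms are defined in Sections~\ref{SecPrel} and~\ref{SecDn}.

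\begin{mainthm}\label{ThmA}
Let $W$ be the Coxeter group of type $D_n$, $n\geq 4$, and let $w\in W$ be a quasi-Coxeter element whose Carter diagram $\Delta$ has vertices $x_1,\dotsc,x_n$. If $\Delta$ has a $4$-cycle $(x_i,x_j,x_k,x_l)$, then
\[
G([1,w])\cong A(\Delta)/\langle\langle\, [x_i,\,x_j^{-1}x_kx_lx_k^{-1}x_j]\,\rangle\rangle .
\]
Otherwise $w$ is a Coxeter element and $G([1,w])\cong A(\Delta)$.
\end{mainthm}

The exceptional types are treated in \cite{BHNR2}. Theorem~\ref{ThmA} is the starting point of \cite{BHNR3} and \cite{BPR}, where the groups with a $4$-cycle are distinguished from the Artin group of type $D_n$. Garside theory does not apply directly to their intervals, which are not lattices \cite{NO,BNR}; for $n\geq5$ the interval monoids are not even cancellative \cite{CPZ}.

The only earlier proof of Theorem~\ref{ThmA} that we know is the one in \cite{BNR}. It sorts the maximal divisors of $w$ into eleven families, finds a reduced decomposition for each, and lifts the resulting relations by induction on $n$. The cases $n=4,5$ are checked by computer, and the inductive step takes an appendix of calculations. That proof also relies on Bessis' theorem and on the transitivity of the Hurwitz action \cite{BGRW}.

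Our proof looks at only one maximal divisor, an $n$-cycle in the symmetric group, and reaches it by symmetry. As a signed permutation, $w$ is a product of two cycles. Neither lies in $W$, but conjugation by either of them preserves $[1,w]$. The main observation is that the twisted cycle commutator relator allows us to lift both symmetries to the presented group. The only outside result that we use is Carter's formula for the reflection length.

Several ingredients come from earlier work. The plan of constructing a homomorphism in each direction, and the easy one of the two, are those of \cite{BNR}. The facts on band generators in Section~\ref{SecBands} are known \cite{BKL,Brady,BDM}, and we include their short proofs. Our two symmetries are the rotations of the two boundary circles in the annular model of $[1,w]$ due to Nica and Oancea \cite{NO}. Their lifts were suggested by braids in an annulus, as used by Digne \cite{Digne} in affine type $A$, although no topology enters the proof.

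The paper is organised as follows. Section~\ref{SecPrel} gives the definitions and the strategy. Section~\ref{SecDn} introduces the presented group and maps it to the interval group. Section~\ref{SecBands} deals with band generators. In Section~\ref{SecLifts} we construct the two automorphisms and lift the reflections, and Section~\ref{SecProof} completes the proof.

\section{Definitions and Preliminaries}\label{SecPrel}

Maps and permutations are composed from right to left. We write $\ad(h)$ for the conjugation $k\mapsto hkh^{-1}$. The Artin group $A(\Delta)$ of a simple graph $\Delta$ is generated by its vertices, with the relation $uvu=vuv$ if $u$ and $v$ are adjacent, and $uv=vu$ if they are not. We often use the first relation in the form $uvu^{-1}=v^{-1}uv$.

\subsection{Quasi-Coxeter elements}

Let $W$ be a Weyl group of rank $n$ acting on $\mathbb{R}^n$, and let $T$ be its set of reflections. A shortest expression of $v\in W$ as a product of reflections is a \emph{reduced decomposition}, and its length is denoted by $\ell_T(v)$. Carter's formula \cite[Lemma~2]{Carter} states that $\ell_T(v)$ is the codimension of the fixed space of $v$.

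\begin{definition}
An element $w\in W$ is a quasi-Coxeter element if it has a reduced decomposition $t_1\dotsm t_n$ whose factors generate $W$.
\end{definition}

\subsection{Interval groups}

Let $w$ be a quasi-Coxeter element, and put $[1,w]=\{v\in W\mid \ell_T(v)+\ell_T(v^{-1}w)=n\}$. For $t\in T$, the length of $tw$ is $n\pm1$ and is at most $n$. Hence $T\subseteq[1,w]$.

\begin{definition}
The interval group $G([1,w])$ has one generator $\bs v$ for each $v\in[1,w]$, and a relation $\bs u\bs v=\bs r$ whenever $u,v,r\in[1,w]$ satisfy $uv=r$ and $\ell_T(u)+\ell_T(v)=\ell_T(r)$.
\end{definition}

The next lemma is standard. The letters of a subword need not be consecutive.

\begin{lemma}\label{LemBasic}
\begin{itemize}
\item[(1)] Let $v$ be the product of a $k$-letter subword of a reduced decomposition of $w$. Then $v\in[1,w]$, and $\bs v=\bs t_1\dotsm\bs t_k$ whenever $v=t_1\dotsm t_k$ with $t_1,\dotsc,t_k\in T$. In particular, the elements $\bs t$ with $t\in T$ generate $G([1,w])$.
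\item[(2)] If $t\in T$ and $t'=wtw^{-1}$, then $\bs t'=\bs w\bs t\bs w^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The identity $st=t(tst)$ lets us move the letters of the subword, unchanged, to the front of a reduced decomposition of $w$. We may then replace them by $t_1\dotsm t_k$. So all prefixes of this word are reduced and lie in $[1,w]$, and the defining relations give the claim.

(2) The element $r=wt$ has length $n-1$, and $w=rt=t'r$. Thus $\bs t'\bs w=\bs t'\bs r\bs t=\bs w\bs t$.
\end{proof}

We shall twice use the following equivalence, which holds in any group:
\begin{equation}\label{EqCycling}
\tau_1\dotsm\tau_r=h\quad\Longleftrightarrow\quad (h\tau_rh^{-1})\,\tau_1\dotsm\tau_{r-1}=h .
\end{equation}
We call the passage from the left to the right \emph{cycling}. Repeated cycling brings any chosen factor to the last position.

\subsection{Strategy of the proof}

Let $G$ be the group on the right-hand side in Theorem~\ref{ThmA}.

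\medskip
\textit{Step 1: The map $f$.} The relations of $G$ hold in $G([1,w])$, and the resulting homomorphism $f\colon G\to G([1,w])$ is surjective (Propositions~\ref{PropF} and~\ref{PropOnto}).

\medskip
\textit{Step 2: Lifts of the reflections.} The transpositions lift to band generators in $G$. Moving these by two automorphisms $\alpha,\beta$ of $G$ gives exactly one lift of each reflection (Proposition~\ref{PropLifts}).

\medskip
\textit{Step 3: The inverse of $f$.} Up to cycling and the action of $\alpha$ and $\beta$, every reduced decomposition of $w$ is a decomposition of an $n$-cycle into transpositions, followed by one fixed reflection. Hence all reduced decompositions of $w$ lift to the same element of $G$ (Proposition~\ref{PropProduct}), and this provides the inverse.

\section{The presentation in type $D_n$}\label{SecDn}

\subsection{Signed permutations and Carter diagrams}

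From now on $W$ has type $D_n$, with $n\geq4$. It consists of the signed permutations of the basis $e_1,\dotsc,e_n$ with an even number of sign changes. It has $n(n-1)$ reflections: for $i<j$, the transposition $(i,j)$ with root $e_i-e_j$, and the reflection $(\overline i,\overline j)$ with root $e_i+e_j$.

For $1\leq m\leq n/2$, put $s_1=(\overline m,\overline{m+1})$ and $s_i=(i-1,i)$ for $2\leq i\leq n$. As in \cite{BNR}, we consider
\begin{equation}\label{EqW}
w=s_2\dotsm s_m\;s_1s_{m+1}\;s_{m+2}\dotsm s_n .
\end{equation}
Since $s_1s_{m+1}$ negates $e_m$ and $e_{m+1}$, this element acts by
\begin{equation}\label{EqCycles}
e_1\mapsto e_2\mapsto\dots\mapsto e_m\mapsto-e_1,\qquad
e_{m+1}\mapsto e_{m+2}\mapsto\dots\mapsto e_n\mapsto-e_{m+1}.
\end{equation}
It fixes no nonzero vector, so \eqref{EqW} is reduced. The $s_i$ generate $W$, so $w$ is a quasi-Coxeter element. The converse is well known, and we recall the argument.

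\begin{lemma}\label{LemClasses}
Every quasi-Coxeter element of $W$ is conjugate, by a signed permutation, to the element \eqref{EqW} for a unique $m$.
\end{lemma}

\begin{proof}
Let $v=t_1\dotsm t_n$ be a reduced decomposition whose factors generate $W$. If we forget signs, the $t_i$ are the edges of a connected graph on $\{1,\dotsc,n\}$. Multiply them one at a time. Each factor changes the number of cycles by one, and the $n-1$ factors that join two components of the graph built so far lower it. So $v$ has at most two cycles. As $v$ fixes no nonzero vector, each cycle has an odd number of sign changes. Hence there are exactly two, of lengths $m\leq n-m$, and $v$ takes the form \eqref{EqCycles} after a signed renumbering of the basis.
\end{proof}

Conjugation by a signed permutation preserves $T$, and so induces isomorphisms of interval groups. We may therefore fix $m$ and take $w$ as in \eqref{EqW}.

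The Carter diagram $\Delta$ of $w$ has vertices $x_1,\dotsc,x_n$, where $x_i$ and $x_j$ are adjacent if $s_is_j$ has order $3$; all other pairs $s_i,s_j$ commute. Thus $x_2,\dotsc,x_n$ form a path, and $x_1$ has the same neighbours as $x_{m+1}$; see Figure~\ref{FigCarter}. For $m=1$, this is the Coxeter diagram of type $D_n$ and $w$ is a Coxeter element.

\begin{figure}[H]
\centering
\begin{tikzpicture}[v/.style={draw,circle,inner sep=2.5pt}]
\node[v,label=below:{$x_2$}] (l1) at (0,0) {};
\node[v,label=below:{$x_{m-1}$}] (l2) at (2,0) {};
\node[v,label=above left:{$a=x_m$}] (a) at (4,0) {};
\node[v,label=above:{$x=x_{m+1}$}] (x) at (5,1) {};
\node[v,label=below:{$y=x_1$}] (y) at (5,-1) {};
\node[v,label=above right:{$b=x_{m+2}$}] (b) at (6,0) {};
\node[v,label=below:{$x_{m+3}$}] (r1) at (8,0) {};
\node[v,label=below:{$x_n$}] (r2) at (10,0) {};
\draw[thick,dashed] (l1)--(l2) (r1)--(r2);
\draw[thick] (l2)--(a)--(x)--(b)--(r1) (a)--(y)--(b);
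\end{tikzpicture}
\caption{The diagram $\Delta$.}\label{FigCarter}
\end{figure}

\begin{notation}
We write $x=x_{m+1}$, $y=x_1$, $b=x_{m+2}$ and $z=xy=yx$. The two arms of $\Delta$ are $L=\{x_2,\dotsc,x_m\}$ and $R=\{x_{m+2},\dotsc,x_n\}$. If $m\geq2$ we write $a=x_m$. If $m=1$, then $L$ is empty and all statements about $a$ are to be omitted.
\end{notation}

\subsection{The twisted cycle commutator relator}

The $4$-cycle can be read from any vertex and in either direction. The next lemma puts the relator in a symmetric form, and shows that the reading does not matter (compare \cite[Section~5.1]{BNR}).

\begin{lemma}\label{LemTwisted}
Let $m\geq2$, and let $(u_1,u_2,u_3,u_4)$ be any reading of the $4$-cycle. Given the relations of $A(\Delta)$, the following are equivalent:
\[
\text{\rm(i) } [u_1,u_2^{-1}u_3u_4u_3^{-1}u_2]=1,\qquad
\text{\rm(ii) } [z^{-1}az,b]=1,\qquad
\text{\rm(iii) } [zaz^{-1},b]=1 .
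\]
\end{lemma}

\begin{proof}
The elements $a$ and $z$ satisfy the familiar relation of type $B_2$:
\[
azaz=ax(yay)x=(axa)yax=xay(xax)=x(aya)xa=zaza .
\]
Hence $z^{-1}az=a(zaz^{-1})a^{-1}$. As $a$ commutes with $b$, (ii) and (iii) are equivalent.

Relation (i) says that $u_2u_1u_2^{-1}$ commutes with $u_3u_4u_3^{-1}$. This condition is unchanged when the reading is reversed, so we may assume that $\{u_1,u_3\}=\{x,y\}$. Since $u_2u_1u_2^{-1}=u_1^{-1}u_2u_1$, it then says that $z^{-1}u_2z$ commutes with $u_4$. This is (ii) if $u_2=a$, and (iii) if $u_2=b$.
\end{proof}

So $G$ is the quotient of $A(\Delta)$ by the relation (ii), with $G=A(\Delta)$ if $m=1$. In this form it is clear that $G$ has an involutory automorphism $\eps$ that exchanges $x$ and $y$ and fixes the other generators.

\subsection{The homomorphism $f$}

\begin{proposition}\label{PropF}
The assignment $x_i\mapsto\bs s_i$ defines a homomorphism $f\colon G\to G([1,w])$.
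\end{proposition}

\begin{proof}
We use Lemma~\ref{LemBasic}(1) throughout. Let $s,t$ be two letters of \eqref{EqW}, in this order. If they commute, then $\bs s\bs t=\bs t\bs s$. Otherwise $st=tr=rs$ for the reflection $r=sts=tst$, and so $\bs s\bs t\bs s=\bs t\bs r\bs s=\bs t\bs s\bs t$.

Let $m\geq2$ and $t=(\overline{m-1},\overline m)$. Then $s_ms_1s_{m+1}=s_1s_{m+1}t$, so $\bs t$ is the image of $z^{-1}az$. Substituting this equality in \eqref{EqW} gives a reduced decomposition of $w$ with the subword $ts_{m+2}=s_{m+2}t$. Hence $\bs t$ commutes with $\bs s_{m+2}$, which is relation (ii).
\end{proof}

Composing $f$ with the natural map $\bs v\mapsto v$, we obtain a homomorphism $\pi\colon G\to W$ with $\pi(x_i)=s_i$. We put
\[
\delta_L=x_2\dotsm x_m,\qquad \delta_R=x_{m+2}\dotsm x_n,\qquad \omega=\delta_L\,z\,\delta_R ,
\]
so that $f(\omega)=\bs w$ and $\pi(\omega)=w$.

\section{Band generators}\label{SecBands}

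\subsection{Lifting the transpositions}

For $1\leq i\leq j\leq n$, put $\delta_{i,j}=x_{i+1}x_{i+2}\dotsm x_j$. Thus $\delta_{i,i}=1$, $\delta_{1,m}=\delta_L$ and $\delta_{m+1,n}=\delta_R$, and $\pi(\delta_{i,j})$ is the cycle $(i,i+1,\dotsc,j)$. The braid relations along the path $x_2,\dotsc,x_n$ give
\begin{equation}\label{EqShift}
\delta_{i,j}\,x_k\,\delta_{i,j}^{-1}=x_{k+1}\qquad(i<k<j).
\end{equation}
In particular $\delta_{i,j}\delta_{i,j-1}=\delta_{i+1,j}\delta_{i,j}$ for $i<j$. So we can define the \emph{band generators} by either of the expressions
\begin{equation}\label{EqBand}
\sigma_{i,j}=\delta_{i,j}\,\delta_{i,j-1}^{-1}=\delta_{i+1,j}^{-1}\,\delta_{i,j}\qquad(1\leq i<j\leq n).
\end{equation}
We have $\sigma_{j-1,j}=x_j$ and $\pi(\sigma_{i,j})=(i,j)$.

For $i\leq m<j$, we call $\sigma_{i,j}$ and $\eps(\sigma_{i,j})$ \emph{bridges}. The first expression in \eqref{EqBand} gives $\sigma_{i,j}=\ad(\delta_{i,m})(\sigma_{m,j})$, and the second gives $\sigma_{m,j}=\ad(\delta_{m+1,j}^{-1})(x)$. So the bridges are
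\begin{equation}\label{EqBridge}
\sigma_{i,j}=\ad(\delta_{i,m}\delta_{m+1,j}^{-1})(x),\qquad
\eps(\sigma_{i,j})=\ad(\delta_{i,m}\delta_{m+1,j}^{-1})(y),
\end{equation}
and $\pi$ maps the latter to $(\overline i,\overline j)$. Let $\Sigma$ be the set of all band generators and bridges.

\begin{proposition}\label{PropOnto}
Every reflection is conjugate by a power of $w$ to an element of $\pi(\Sigma)$, and $f$ is surjective.
\end{proposition}

\begin{proof}
A reflection outside $\pi(\Sigma)$ has root $e_i+e_j$ with $i<j\leq m$ or $m<i<j$. By \eqref{EqCycles}, the element $w^{m+1-j}$, respectively $w^{n+1-j}$, maps this root to the root of a transposition. This proves the first claim.

For $t=(i,j)$ we have $t\,s_{i+1}\dotsm s_{j-1}=s_{i+1}\dotsm s_j$, and the right-hand side is a subword of \eqref{EqW}. Lemma~\ref{LemBasic}(1) gives $\bs t=f(\sigma_{i,j})$. The same argument with $s_1$ in place of $s_{m+1}$ gives $\bs t=f(\eps(\sigma_{i,j}))$ for $t=(\overline i,\overline j)$ with $i\leq m<j$. So the image of $f$ contains $\bs t$ for all $t\in\pi(\Sigma)$. It also contains $\bs w$, and hence, by Lemma~\ref{LemBasic}(2), it contains $\bs t$ for all $t\in T$.
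\end{proof}

\subsection{Decompositions of a long cycle}

The following lemma is the known identity in the braid group to which everything will be reduced.

\begin{lemma}\label{LemTypeA}
Let $1\leq k\leq n$, and let $\tau_1,\dotsc,\tau_{k-1}$ be band generators with indices at most $k$. If $\pi(\tau_1\dotsm\tau_{k-1})=\pi(\delta_{1,k})$, then $\tau_1\dotsm\tau_{k-1}=\delta_{1,k}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Conjugation by $\delta_{1,k}$ permutes the $\sigma_{i,j}$ with $j\leq k$ by adding $1$ modulo $k$ to both indices, viewed as an unordered pair. For $j<k$ this follows from \eqref{EqShift}, and for $j=k$ the two expressions in \eqref{EqBand} give
\[
\delta_{1,k}\,\sigma_{i,k}=\delta_{1,i+1}\,\delta_{i,k}=\sigma_{1,i+1}\,\delta_{1,k}.
\]
In particular, this conjugation preserves the \emph{width} $\min(j-i,\,k-j+i)$ of $\sigma_{i,j}$.

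Let $d$ be the least width of a factor. Both the hypothesis and the conclusion are invariant under cycling, and under conjugation of all factors by $\delta_{1,k}$. So we may assume that $\tau_{k-1}=\sigma_{k-d,k}$. Then
\[
\pi(\tau_1\dotsm\tau_{k-2})=(1,\dotsc,k)(k-d,k)=(1,\dotsc,k-d)(k-d+1,\dotsc,k).
\]
The graph on $\{1,\dotsc,k\}$ with the $k-2$ edges $\pi(\tau_1),\dotsc,\pi(\tau_{k-2})$ is disconnected, and each of the two cycles on the right lies within a component. So these cycles are its components. An edge in the second one would have width less than $d$. Hence $d=1$, the vertex $k$ is isolated, and $\tau_{k-1}=x_k$. By induction $\tau_1\dotsm\tau_{k-2}=\delta_{1,k-1}$, and the result follows.
\end{proof}

\section{Two automorphisms and the lifts of the reflections}\label{SecLifts}

\subsection{Lifting the two cycles}

We begin by lifting conjugation by the sign change of $e_m$. This is the step that needs the twisted cycle commutator relator.

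\begin{lemma}\label{LemLambda}
There is an endomorphism $\lambda$ of $G$ with
\[
\lambda(u)=zuz^{-1}\ \ (u\in L),\qquad \lambda(x)=y,\qquad\lambda(y)=x,\qquad \lambda(v)=v\ \ (v\in R).
\]
\end{lemma}

\begin{proof}
The assignment agrees with $\ad(z)\circ\eps$ on $L\cup\{x,y\}$ and with $\eps$ on $\{x,y\}\cup R$, so it respects the relations within each of these sets. For $u\in L$ and $v\in R$, we need $[zuz^{-1},v]=1$. This is clear when $z$ commutes with $u$ or with $v$. The only other case is $(u,v)=(a,b)$, which is Lemma~\ref{LemTwisted}(iii). Finally, the relator $[z^{-1}az,b]$ is sent to $[a,b]=1$.
\end{proof}

\begin{definition}
We put $\alpha=\ad(\delta_L)\circ\lambda$ and $\beta=\ad(\delta_R^{-1}z^{-1})\circ\lambda=\ad(\omega^{-1})\circ\alpha$.
\end{definition}

We have $\lambda(\omega)=z\delta_L\delta_R=z\delta_R\delta_L$, so $\alpha(\omega)=\omega$. It follows that $\beta(\omega)=\omega$ and that $\alpha$ commutes with $\beta$. Both commute with $\eps$, because $\eps$ commutes with $\lambda$ and fixes $\delta_L$, $z$ and $\delta_R$.

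\begin{proposition}\label{PropRotations}
\begin{itemize}
\item[(1)] The map $\alpha$ fixes each element of $R$, and $\alpha(x_k)=x_{k+1}$ for $2\leq k<m$. The map $\beta$ fixes each element of $L$, and $\beta(x_k)=x_{k-1}$ for $m+2<k\leq n$.
\item[(2)] For $i\leq m<j$, we have
\[
\alpha(\sigma_{i,j})=\begin{cases}\sigma_{i+1,j}&\text{if } i<m,\\ \eps(\sigma_{1,j})&\text{if } i=m,\end{cases}
\qquad
\beta(\sigma_{i,j})=\begin{cases}\sigma_{i,j-1}&\text{if } j>m+1,\\ \eps(\sigma_{i,n})&\text{if } j=m+1.\end{cases}
\]
\item[(3)] We have $\alpha^m=\beta^{\,n-m}=\eps$. In particular, $\alpha$ and $\beta$ are automorphisms.
\end{itemize}
\end{proposition}

\begin{proof}
(1) This follows from \eqref{EqShift}, since $L$ commutes with $R$, and $z$ commutes with all generators other than $a$ and $b$.

(2) The two lower cases follow from \eqref{EqBridge} and (1), because $\alpha(x)=\ad(\delta_{1,m})(y)$ and $\beta(x)=\ad(\delta_{m+1,n}^{-1})(y)$. For the upper cases, we use $y^{-1}z=x$ to compute
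\begin{align*}
\alpha(axa^{-1})&=\alpha(x^{-1}ax)=\ad(\delta_L)(xax^{-1})=\ad(\delta_La^{-1})(x)=x,\\
\beta(b^{-1}xb)&=\beta(xbx^{-1})=\ad(\delta_R^{-1})(x^{-1}bx)=\ad(\delta_R^{-1}b)(x)=x .
\end{align*}
If $i<m$, then $\sigma_{i,j}=\ad(\delta_{i,m-1}\delta_{m+1,j}^{-1})(axa^{-1})$ by \eqref{EqBridge}. Using (1), we get
\[
\alpha(\sigma_{i,j})=\ad(\delta_{i+1,m}\delta_{m+1,j}^{-1})(x)=\sigma_{i+1,j}.
\]
If $j>m+1$, then $\sigma_{i,j}=\ad(\delta_{i,m}\delta_{m+2,j}^{-1})(b^{-1}xb)$, and so
\[
\beta(\sigma_{i,j})=\ad(\delta_{i,m}\delta_{m+1,j-1}^{-1})(x)=\sigma_{i,j-1}.
\]

(3) By (2), and since $\alpha$ and $\beta$ commute with $\eps$, the maps $\alpha^m$, $\beta^{\,n-m}$ and $\eps$ agree on all bridges. It remains to see that the bridges generate $G$. By \eqref{EqBand}, we have $\delta_{i,m+1}=\delta_{i+1,m+1}\sigma_{i,m+1}$ for $i\leq m$, and $\delta_{m,j}=\sigma_{m,j}\delta_{m,j-1}$ for $j>m$. So all the products $x_{i+1}\dotsm x_{m+1}$ and $x_{m+1}\dotsm x_j$ are products of bridges. They generate $\langle x_2,\dotsc,x_n\rangle$, and $x_1=\eps(\sigma_{m,m+1})$ is itself a bridge.
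\end{proof}

\subsection{Lifting the reflections}

Let $\Gamma=\langle\alpha,\beta\rangle$. This is an abelian group of automorphisms of $G$ that fixes $\omega$ and contains $\eps$ and $\ad(\omega)$. By Proposition~\ref{PropRotations}(2), the bridges form a single $\Gamma$-orbit. Let $X\subseteq G$ be the union of the $\Gamma$-orbits of all band generators. It contains $\Sigma$, and in particular $x_1,\dotsc,x_n$.

\begin{proposition}\label{PropLifts}
The map $\pi$ restricts to a bijection from $X$ to $T$. If $\tau\in X$ is not a bridge, then the two indices of the reflection $\pi(\tau)$ are both at most $m$ or both greater than $m$.
\end{proposition}

\begin{proof}
Let $\eta$ be the signed permutation that negates $e_m$ and fixes the other basis vectors. Conjugation by $\eta$ exchanges $s_1$ and $s_{m+1}$, fixes $s_{m+2},\dotsc,s_n$, and acts on $s_2,\dotsc,s_m$ as conjugation by $\pi(z)$ does. So $\pi\circ\lambda=\ad(\eta)\circ\pi$. Consequently, each element of $\Gamma$ induces on $W$ the conjugation by a signed permutation that preserves $\{\pm e_1,\dotsc,\pm e_m\}$. This shows that $\pi(X)\subseteq T$, and proves the second statement. As $X$ contains $\Sigma$ and is stable under $\ad(\omega)$, Proposition~\ref{PropOnto} gives $\pi(X)=T$.

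We prove injectivity by counting, with the help of Proposition~\ref{PropRotations}. There are at most $2m(n-m)$ bridges. If $j\leq m$, then $\sigma_{i,j}=\alpha^{i-1}(\sigma_{1,j-i+1})$ is a word in $L$, so it is fixed by $\beta$ and by $\alpha^m=\eps$. These band generators therefore lie in at most $m-1$ orbits, each of size at most $m$. If $i>m$, then $\sigma_{i,j}=\beta^{\,n-j}(\sigma_{i+n-j,n})$ is a word in $R$, so it is fixed by $\alpha$ and by $\beta^{\,n-m}$. This gives at most $n-m-1$ orbits, each of size at most $n-m$. Altogether,
\[
|X|\leq 2m(n-m)+m(m-1)+(n-m)(n-m-1)=n(n-1)=|T| .\qedhere
\]
\end{proof}

\section{The proof of the main theorem}\label{SecProof}

\begin{proposition}\label{PropProduct}
Let $\tau_1,\dotsc,\tau_n\in X$. If $\pi(\tau_1\dotsm\tau_n)=w$, then $\tau_1\dotsm\tau_n=\omega$.
\end{proposition}

\begin{proof}
Some factor is a bridge. Otherwise, by Proposition~\ref{PropLifts}, each $\pi(\tau_k)$ would preserve $\{\pm e_1,\dotsc,\pm e_m\}$ and act on it with an even number of sign changes. The same would then hold for $w$, contrary to \eqref{EqCycles}.

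Cycling, and applying an element of $\Gamma$ to all factors, keep the factors in $X$ and affect neither the hypothesis nor the conclusion. Since the bridges form one $\Gamma$-orbit, we may assume that
\[
\tau_n=\eps(\sigma_{m,n})=\delta_R^{-1}y\,\delta_R .
\]
Then $\omega=\delta_L\,xy\,\delta_R=\delta_{1,n}\,\tau_n$, and so $\pi(\tau_1\dotsm\tau_{n-1})=\pi(\delta_{1,n})$ is the cycle $(1,2,\dotsc,n)$.

The $n-1$ reflections $\pi(\tau_1),\dotsc,\pi(\tau_{n-1})$ have a common nonzero fixed vector. It is fixed by their product, so it is a multiple of $e_1+\dots+e_n$. Hence these reflections are transpositions. As $\pi$ is injective on $X$, the elements $\tau_1,\dotsc,\tau_{n-1}$ are band generators. Lemma~\ref{LemTypeA} now gives $\tau_1\dotsm\tau_{n-1}=\delta_{1,n}$, and therefore $\tau_1\dotsm\tau_n=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Lemmas~\ref{LemClasses} and~\ref{LemTwisted}, it suffices to show that $f$ is an isomorphism. For $t\in T$, let $\tilde t$ be its unique preimage in $X$. For $v\in[1,w]$, choose a reduced decomposition $v=t_1\dotsm t_k$ and put
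\[
g(\bs v)=\tilde t_1\dotsm\tilde t_k .
\]
If we fix a reduced decomposition $t_{k+1}\dotsm t_n$ of $v^{-1}w$, then Proposition~\ref{PropProduct} gives $g(\bs v)=\omega\,(\tilde t_{k+1}\dotsm\tilde t_n)^{-1}$. So $g(\bs v)$ does not depend on the chosen decomposition of $v$.

If $\bs u\bs v=\bs r$ is a defining relation of $G([1,w])$, then reduced decompositions of $u$ and $v$ concatenate to one of $r$, whence $g(\bs u)g(\bs v)=g(\bs r)$. Thus $g$ extends to a homomorphism $G([1,w])\to G$. Since $x_i\in X$, we have $g(f(x_i))=\tilde s_i=x_i$ for all $i$, so $f$ is injective. It is surjective by Proposition~\ref{PropOnto}.
\end{proof}

\end{document}
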